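\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\Ooo}{\mathcal O}
\newcommand*{\I}{\mathcal I}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{remark}
\newtheorem{note}[proposition]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Cuspidal curves with large Alexander polynomials]{On cuspidal plane
curves with large Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Alexander polynomial of an irreducible complex plane curve with only
nodes and ordinary cusps has the form $(t^2-t+1)^s$. The largest exponent
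in the literature is $s=4$, found by Cogolludo-Agust\'\i n and Libgober. We
prove that this is not the maximum: we write down a curve of degree $42$
whose singularities are $522$ ordinary cusps and for which $s=6$.

We also prove that a general plane section of the hypersurface dual to the
Burkhardt quartic has $s=5$. Thus every exponent from $0$ to $6$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

Call a curve $C\subset\PP^2$ \emph{cuspidal} if it is irreducible and has no
singularities other than nodes and ordinary cusps. The Alexander polynomial
$\Delta_C(t)$ is an invariant of the fundamental group of the complement
of~$C$. For a cuspidal curve it equals $(t^2-t+1)^{s}$, where the integer
$s=s(C)$ vanishes unless $\deg C$ is divisible by~$6$. If $\deg C=6k$, then
$s(C)$ measures the failure of the cusps to impose independent conditions on
curves of degree $5k-3$. Our subject is the question of which values $s(C)$
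can take, and in particular whether it can exceed~$4$.

\subsubsection*{Problem background}
The number $s(C)$ first appeared in Zariski's work~\cite{Zariski} as the
irregularity of a cyclic covering of the plane branched along~$C$. Its
relation to the Alexander polynomial was found by Libgober~\cite{Libgober}.

The first four values occur already in degree~$6$. A smooth sextic has
$s=0$, a sextic with six cusps on a conic has $s=1$, and sextics with eight
and nine cusps have $s=2$ and $s=3$. The next value was reached much later.
Cogolludo-Agust\'\i n and Libgober~\cite{CL} constructed a curve of degree
$12$ with $39$ cusps and $s=4$. They also proved that, for a cuspidal curve
$C=\{F=0\}$ of degree $6k$, the number $2s(C)$ is the Mordell--Weil rank of
the elliptic curve
\begin{equation}\label{eq:MW}
Y^2=X^3+F(x,y,1)
\end{equation}
over $\C(x,y)$, and they bounded it by a linear function of~$k$.
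Kloosterman~\cite{Kloosterman} improved this bound by studying syzygies of
the ideal of cusps. We know of no published cuspidal curve with $s\ge5$.

For the sextics with eight or nine cusps the conditions are dependent for a
trivial reason: the number of cusps exceeds the dimension of the space of
quadratic forms. Such a count gives nothing for the curves below. They have
$522$ and $90$ cusps, while the relevant spaces of forms have dimensions
$561$ and~$91$.

\subsubsection*{Main results}
Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $x^3,y^3,z^3$.
Consider the following forms of degrees $6$, $12$, and $18$, which go back to
Maschke~\cite{Maschke}:
\begin{equation}\label{eq:abc}
a=e_1^2-12e_2,\qquad b=e_1^4+216e_1e_3,\qquad
c=e_1^6-540e_1^3e_3-5832e_3^2.
\end{equation}

\begin{theorem}\label{th:main}
Let $C\subset\PP^2$ be the curve of degree $42$ defined by the form
\begin{multline}\label{eq:F}
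F=-512ac^2+(32b^2+2736a^2b+3186a^4)c\\
-48ab^3-2808a^3b^2-243a^5b+729a^7.
\end{multline}
Then

\textup{(a)} $C$ is irreducible and has exactly $522$ singular points, all of
which are ordinary cusps;

\textup{(b)} $\Delta_C(t)=(t^2-t+1)^6$.
\end{theorem}

\begin{theorem}\label{th:five}
Let $T\subset\PP^4$ be the Burkhardt quartic, and let $C$ be the intersection
of the dual hypersurface $T^*$ with a general plane. Then $C$ is an
irreducible curve of degree $18$ whose singularities are $90$ ordinary cusps,
and $\Delta_C(t)=(t^2-t+1)^5$.
\end{theorem}

Together with the results recalled above, the two theorems give

\begin{corollary}
For each integer $s$ with $0\le s\le6$ there is a cuspidal curve $\{F=0\}$
of degree divisible by $6$ with Alexander polynomial $(t^2-t+1)^s$. The
corresponding elliptic curve~\eqref{eq:MW} has rank~$2s$.
\end{corollary}

\begin{note}
Cuspidal curves with $s\ge6$ exist in every degree divisible by~$42$. Choose
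a coordinate triangle transversal to the curve of Theorem~\ref{th:main},
with vertices off the curve, and take the preimage under
$(x:y:z)\mapsto(x^n:y^n:z^n)$. This preimage has only ordinary cusps. Its
six-sheeted cyclic covering dominates the original one, so the irregularity
does not drop.
\end{note}

\begin{note}
We do not determine the largest possible value of $s(C)$. In particular, we
do not know whether a cuspidal curve with $s\ge7$ exists.
\end{note}

The form~\eqref{eq:F} is invariant under the Hessian reflection group. Most
of its cusps arise where the quotient curve meets the branch curve of the
quotient map in a special way. For Kummer coverings this method of producing
cusps is due to Hirano~\cite{Hirano}; see also~\cite{CPS} and~\cite{CL}. To
find dependent conditions, we compare the number of forms with the number of
cusps within a single isotypic component. There the count reads $9$ against
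$11$. The representation in question has dimension three, which gives
$s\ge6$.

In Section~\ref{sec:upper} we use intersection theory on the cyclic covering
to estimate $s(C)$ from above; this is needed only to show that the exponents
in the two theorems are exact. Section~\ref{sec:curve} contains the proof of
Theorem~\ref{th:main}(a), and Section~\ref{sec:forms} that of
Theorem~\ref{th:main}(b). Theorem~\ref{th:five} is proved in
Section~\ref{sec:five}.

\section*{Notation, conventions, and definitions}

We work over $\C$ and put $\zeta=e^{2\pi i/3}$. The word \emph{cusp} always
means an ordinary cusp, that is, a curve germ isomorphic to $u^2+v^3=0$. A
plane curve all of whose singular points are cusps is irreducible, since two
components would have to meet.

The space of forms of degree $n$ in $x,y,z$ is denoted by $S_n$. For a finite
set $\Sigma\subset\PP^2$, we denote by $\I_\Sigma$ its ideal sheaf, and by
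$S_n(\Sigma)$ the space of functions on the preimage of $\Sigma$ in
$\C^3\setminus\{0\}$ that are homogeneous of degree~$n$.

\begin{definition}
Let $C$ be a cuspidal curve of degree $6k$ with set of cusps~$\Sigma$. The
\emph{superabundance} of $C$ is the number
\[
s(C)=h^1(\PP^2,\I_\Sigma(5k-3))
=\dim\operatorname{coker}\bigl(S_{5k-3}\to S_{5k-3}(\Sigma)\bigr).
\]
\end{definition}

The only fact about Alexander polynomials that we use is the following
theorem of Zariski and Libgober (\cite{Zariski,Libgober}; see
also~\cite{Esnault,CL}).

\begin{theorem}\label{th:ZL}
If $C=\{F=0\}$ is a cuspidal curve of degree $6k$, then
$\Delta_C(t)=(t^2-t+1)^{s(C)}$, and $s(C)$ is the irregularity of a smooth
projective model of the surface $w^6=F$.
\end{theorem}

\section{An upper estimate for the superabundance}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Suppose that $C=\{F=0\}$ is a plane curve of degree $6k$ whose only
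singularities are $\kappa$ cusps, and put $s=s(C)$. Then
\[
12k^2s\le\kappa(s+1).
\]
\end{proposition}

\begin{proof}
We may assume that $s>0$. Let $Y$ be the surface $w^6=F$ in the total space
of $\Ooo_{\PP^2}(k)$. Over each cusp it has a simple elliptic singularity
$w^6=u^2+v^3$, which is resolved by the blow-up giving $w,v,u$ the weights
$1,2,3$ (see~\cite{Saito}). Let $X$ be the resulting smooth surface,
$\pi\colon X\to\PP^2$ the projection, and $h$ the pullback of the class of a
line. The group $\mu_6$ acts on~$X$. The exceptional curves
$E_1,\dots,E_\kappa$ are smooth elliptic curves, and
\[
h^2=6,\qquad E_j^2=-1,\qquad K_X=(5k-3)h-\sum E_j.
\]
The strict transform $\tilde C$ of the curve $w=0$ has class $kh-\sum E_j$.

The formula for $K_X$ gives the decomposition into eigensheaves
\[
\pi_*\Ooo_X(K_X)=\I_\Sigma(5k-3)\oplus\bigoplus_{j=0}^{4}\Ooo_{\PP^2}(jk-3),
\]
in which the invariant summand is $\Ooo_{\PP^2}(-3)$. The higher direct
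images vanish by the Grauert--Riemenschneider theorem. So $H^1(X,K_X)$ has
dimension $s$, and $\mu_6$ acts on it by a single non-trivial character. By
Serre duality and Hodge symmetry, the same holds for $V=H^0(X,\Omega^1_X)$.
Since $\mu_6$ fixes $\tilde C$ pointwise, every $\omega\in V$ restricts to
zero on~$\tilde C$.

The sequence $H^2(Y,\R)\to H^2(X,\R)\to\bigoplus H^2(E_j,\R)$ is exact, and
$Y/\mu_6=\PP^2$. Hence the invariant part of $H^2(X,\R)$ is spanned by $h$
and the classes~$E_j$. For $\omega\in V$, the class
$\theta=[i\omega\wedge\bar\omega]$ is invariant, so
\[
\theta=\frac{\theta\cdot h}{6}\,h-\sum(\theta\cdot E_j)E_j.
\]
As $E_j$ has genus one, $\theta\cdot E_j=|v_j(\omega)|^2$ for some linear
form $v_j$ on~$V$. The equalities $\theta\cdot\tilde C=0$ and $\theta^2=0$
now become
\begin{equation}\label{eq:moments}
\sum|v_j(\omega)|^2=k\,\theta\cdot h,\qquad
\sum|v_j(\omega)|^4=\frac1{6k^2}\Bigl(\sum|v_j(\omega)|^2\Bigr)^2.
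\end{equation}

If $\omega\ne0$, then $\theta\cdot h>0$. So the formula
$\|\omega\|^2=\sum|v_j(\omega)|^2$ defines a Hermitian norm on~$V$. Summing
it over an orthonormal basis, we get $\sum\|v_j\|^2=s$. We finish as in the
proof of Welch's inequality~\cite{Welch}. The mean value of
$|v_j(\omega)|^4$ over the unit sphere of $V$ is $2\|v_j\|^4/(s(s+1))$, so
\eqref{eq:moments} yields
\[
\sum\|v_j\|^4=\frac{s(s+1)}{12k^2}.
\]
By the Cauchy--Schwarz inequality, $s^2\le\kappa s(s+1)/(12k^2)$.
\end{proof}

\section{A curve of degree $42$ with $522$ cusps}\label{sec:curve}

In addition to the forms~\eqref{eq:abc}, we need
\[
l=(x^3-y^3)(y^3-z^3)(z^3-x^3),\qquad m=xyz\,(27e_3-e_1^3).
\]
They are products of $9$ and $12$ linear forms, and no two of these $21$
linear forms are proportional. Consider the mapping
\[
\Phi=(a,b,c)\colon\C^3\to\C^3.
\]
Denote the coordinates on its target by $\alpha,\beta,\gamma$, and put
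\[
L=\alpha^3-3\alpha\beta+2\gamma,\qquad D=\gamma^2-\beta^3.
\]
Expanding in $e_1,e_2,e_3$, one obtains Maschke's relations
\begin{equation}\label{eq:Maschke}
L\circ\Phi=432\,l^2,\qquad D\circ\Phi=1728\,m^3.
\end{equation}
If $b=c=0$, then $e_1=e_3=0$, and if also $a=0$, then $e_2=0$. Thus $\Phi$ is
a finite mapping, of degree $6\cdot12\cdot18=1296$.

\begin{lemma}\label{lemma:local}
Let $q=\Phi(p)$. Suppose that those of the functions $L$, $D$ that vanish at
$q$ are included in a system of local coordinates at~$q$. Replace them by
$l$, $m$ respectively, and pull back the remaining coordinates. The result is
a system of local coordinates at~$p$.
\end{lemma}

\begin{proof}
We have
\[
d\alpha\wedge d\beta\wedge dL=2\,d\alpha\wedge d\beta\wedge d\gamma,\qquad
d\alpha\wedge d\beta\wedge dD=2\gamma\,d\alpha\wedge d\beta\wedge d\gamma.
\]
The forms $c$ and $m$ are coprime, since a common factor would divide $b$ as
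well. So~\eqref{eq:Maschke} shows that the Jacobian of $\Phi$ is divisible by
$lm^2$. The Jacobian is a non-zero form of degree $33$, hence it is a
constant multiple of~$lm^2$. The lemma follows from~\eqref{eq:Maschke} and
the chain rule.
\end{proof}

Write the form~\eqref{eq:F} as $F=P\circ\Phi$, where $P$ is the right-hand
side of~\eqref{eq:F} with $\alpha,\beta,\gamma$ in place of $a,b,c$. All that
we need to know about $P$ is contained in three identities.

\begin{lemma}\label{lemma:identities}
Put $g(\sigma)=4\sigma^3-36\sigma^2+27\sigma-27$. Then
\begin{align}
512\,P(1,\beta,\gamma)&=(4\beta+99)^3(4\beta+3)\notag\\
&\qquad-(512\gamma-16\beta^2-1368\beta-1593)^2,\label{eq:id1}\\
P(1,\sigma^2,\sigma^3)&=(2\sigma+1)\,g(\sigma)^2,\label{eq:id2}\\
P(\alpha,\beta,\gamma)&=32\alpha^3(4\beta-\alpha^2)(\beta+31\alpha^2)\notag\\
&\qquad+(16\beta^2+600\alpha^2\beta+1849\alpha^4)L-128\alpha L^2.
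\label{eq:id3}
\end{align}
The polynomial $g$ has three distinct roots, none of which is $0$, $1$, or
$-1/2$.
\end{lemma}

\begin{proof}
After completing the square in $\gamma$, identity~\eqref{eq:id1} says that
\[
(16\beta^2+1368\beta+1593)^2+512(-48\beta^3-2808\beta^2-243\beta+729)
\]
equals $(4\beta+99)^3(4\beta+3)$. Both expressions are equal to
\[
256\beta^4+19200\beta^3+484704\beta^2+4234032\beta+2910897.
\]
Both sides of~\eqref{eq:id2} are equal to
\[
32\sigma^7-560\sigma^6+2736\sigma^5-2808\sigma^4+3186\sigma^3
-243\sigma^2+729.
\]
To get~\eqref{eq:id3}, substitute $\gamma=(L+3\alpha\beta-\alpha^3)/2$
in~$P$.

Finally, $g(3+3\tau/2)=\frac{27}{2}(\tau^3-9\tau-12)$, and the cubic in
parentheses has discriminant $-972$. The values of $g$ at $0$, $1$, $-1/2$
are $-27$, $-32$, $-50$.
\end{proof}

\begin{proposition}\label{prop:cusps}
Let $\sigma_1,\sigma_2,\sigma_3$ be the roots of $g$, and put
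\begin{gather*}
q_0=\Bigl(1,-\frac{99}4,-\frac{351}8\Bigr),\qquad
q_j=(1,\sigma_j^2,\sigma_j^3)\quad(j=1,2,3),\\
q_4=\Bigl(1,\frac14,-\frac18\Bigr),\qquad q_5=(0,1,0).
\end{gather*}
The singular points of the curve $C=\{F=0\}$ are precisely the points of
$\PP^2$ represented by vectors in $\Phi^{-1}\{q_0,\dots,q_5\}$. All of them
are cusps.
\end{proposition}

\begin{proof}
\emph{Case 1}: $a\ne0$. The surface $\{a=1\}\subset\C^3$ is an unramified
covering of this part of $\PP^2$. So it suffices to study the preimage under
$\Phi$ of the curve $\Gamma=\{P=0\}$ in the plane $\alpha=1$.

By~\eqref{eq:id1}, the curve $\Gamma$ is isomorphic to
$u^2=(4\beta+99)^3(4\beta+3)$. Its only singular point is a cusp, and this is
the point~$q_0$. We have $L(q_0)=-25/2$ and $D(q_0)>0$. Off the curve $LD=0$
the mapping $\Phi$ is a local isomorphism, so there we obtain cusps over
$q_0$ and no other singular points.

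Parametrize the curve $D=0$ by $(\beta,\gamma)=(\sigma^2,\sigma^3)$. It is
smooth for $\sigma\ne0$, and the restriction of $L$ to it is
$(\sigma-1)^2(2\sigma+1)$. By~\eqref{eq:id2}, the curve $\Gamma$ meets it
with multiplicity $2$ at $q_1,q_2,q_3$, with multiplicity $1$ at $q_4$, and
nowhere else. By~\eqref{eq:id3}, the curve $\Gamma$ meets the line $L=0$
transversally at two points, namely $q_4$ and $q'=(1,-31,-47)$. We apply
Lemma~\ref{lemma:local} at each of these five points.

At $q_1,q_2,q_3$ the function $L$ does not vanish. In suitable local
coordinates $(D,u)$ on the plane, $\Gamma$ is given by $u^2=D$. Its preimage
is given by $u^2=1728m^3$ in the coordinates $(m,u)$, so it has a cusp.

At $q_4$ the functions $L$ and $D$ are local coordinates, and both of them
enter the linear part of $P$ with non-zero coefficients. In the coordinates
$(l,m)$ the preimage of $\Gamma$ is given by $\lambda l^2+\mu m^3+\dots=0$,
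where $\lambda\mu\ne0$ and the dots denote terms of order at least two in
$l^2$ and~$m^3$. This is a cusp.

At $q'$ the function $D$ does not vanish, and $(L,P)$ are local coordinates.
So $(l,F)$ are local coordinates upstairs, and the preimage of $\Gamma$ is
smooth.

\emph{Case 2}: $a=0$. Since $P(0,\beta,\gamma)=32\beta^2\gamma$, after
rescaling we only have to consider the points $(0,0,1)$ and~$q_5$. At
$(0,0,1)$ we have $LD\ne0$ and $\partial P/\partial\alpha\ne0$, so the
corresponding points of $C$ are smooth.

At $q_5$ we use the surface $\{b=1\}$ and the plane $\beta=1$. Here $D\ne0$,
and $(\alpha,L)$ are local coordinates on the plane, so $(a,l)$ are local
coordinates on the surface. By~\eqref{eq:id3},
\[
P(\alpha,1,\gamma)\equiv16L+128\alpha^3\pmod{(\alpha L,\ \alpha^4)}.
\]
Substituting $L=432l^2$, we again get a cusp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(a)}]
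It remains to count the cusps. By Lemma~\ref{lemma:local}, the local degree
of $\Phi$ is $1$ over $q_0$, it is $3$ over $q_1,q_2,q_3$, it is $6$ over
$q_4$, and it is $2$ over~$q_5$. A cusp lying over $q_j$ has $6$
representatives in $\Phi^{-1}(q_j)$ if $j\le4$, and $12$ representatives if
$j=5$. So the number of cusps is
\[
\frac{1296}{6}\Bigl(1+3\cdot\frac13+\frac16\Bigr)+\frac{1296}{12\cdot2}
=216+216+36+54=522.\qedhere
\]
\end{proof}

\section{Invariant differential forms at the cusps}\label{sec:forms}

In this section $C$ is the curve of Theorem~\ref{th:main} and $\Sigma$ is its
set of cusps. Since $k=7$, the number $s(C)$ is the dimension of the space
$Q$ defined by the exact sequence
\begin{equation}\label{eq:Q}
S_{32}\to S_{32}(\Sigma)\to Q\to0.
\end{equation}

Put $W=\C^3$, and let $G\subset\mathrm{GL}(W)$ be the group generated by the
unitary reflections of order $3$ in the twelve planes $m=0$. This is the
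Hessian group of order $648$, number $25$ in the list of Shephard and Todd.
We use two classical facts about it. First, its algebra of invariants is
freely generated by $a$, $l$, and $b$ (see~\cite{Maschke,ST}). Second, by
Solomon's theorem~\cite{Solomon}, the $G$-invariant polynomial $1$-forms on
$W$ make up a free module over $\C[a,l,b]$ with basis $da$, $dl$,~$db$.

By~\eqref{eq:Maschke}, the form $c$ is invariant too. Hence $F$ is invariant,
and \eqref{eq:Q} is a sequence of $G$-modules. The transformations
\begin{equation}\label{eq:Heis}
(x,y,z)\mapsto(y,z,x),\qquad(x,y,z)\mapsto(x,\zeta y,\zeta^2z)
\end{equation}
preserve $a$, $l$, and $b$, so they belong to~$G$. In particular, $W$ is an
irreducible $G$-module.

\begin{lemma}\label{lemma:nine}
The space $(S_{32}\otimes W^*)^G$ has dimension~$9$.
\end{lemma}

\begin{proof}
This is the space of invariant $1$-forms with coefficients of degree~$32$.
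The degrees of $a$, $l$, $b$ are $6$, $9$, $12$, so by Solomon's theorem it
has the basis
\begin{equation}\label{eq:basis}
\begin{gathered}
a^4\,dl,\quad a^2b\,dl,\quad b^2\,dl,\quad al^2\,dl,\\
a^3l\,da,\quad abl\,da,\quad l^3\,da,\quad a^2l\,db,\quad bl\,db.
\end{gathered}
\end{equation}
This list has nine entries.
\end{proof}

\begin{lemma}\label{lemma:eleven}
The space $(S_{32}(\Sigma)\otimes W^*)^G$ has dimension at least~$11$.
\end{lemma}

\begin{proof}
For $j=0,\dots,5$, let $\Sigma_j\subset\Sigma$ be the set of cusps lying over
$q_j$, and choose a vector $p_j\in\Phi^{-1}(q_j)$. The sets $\Sigma_j$ are
disjoint and $G$-invariant, so
\[
(S_{32}(\Sigma)\otimes W^*)^G
=\bigoplus_{j=0}^5(S_{32}(\Sigma_j)\otimes W^*)^G.
\]
The $j$th summand contains the restrictions of the forms~\eqref{eq:basis}
to~$\Sigma_j$. Its dimension is therefore at least $r_j$, where $r_j$ is the
dimension of the subspace of $W^*$ spanned by the values of these forms
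at~$p_j$. We estimate $r_j$ using Lemma~\ref{lemma:local}.

At $p_0$ we have $al\ne0$, and $(a,b,l)$ are local coordinates. So the values
of $a^3l\,da$, $a^2l\,db$, and $a^4\,dl$ are independent, and $r_0=3$.

At $p_1,p_2,p_3$ we have $al\ne0$, and $(a,b,m)$ are local coordinates. So
the values of $a^3l\,da$ and $a^2l\,db$ are independent, and
$r_1,r_2,r_3\ge2$.

At $p_4$ and $p_5$ the function $l$ belongs to a system of local coordinates.
The form $a^4\,dl$ does not vanish at $p_4$, and $b^2\,dl$ does not vanish
at~$p_5$. So $r_4,r_5\ge1$.

Altogether $\sum r_j\ge3+3\cdot2+1+1=11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(b)}]
Tensor~\eqref{eq:Q} with $W^*$ and take $G$-invariants. The sequence remains
exact, so Lemmas~\ref{lemma:nine} and~\ref{lemma:eleven} give
\[
\dim\operatorname{Hom}_G(W,Q)=\dim(Q\otimes W^*)^G\ge11-9=2.
\]
As $W$ is irreducible, $Q$ contains $W\oplus W$. Thus $s(C)\ge6$.

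Proposition~\ref{prop:upper} with $k=7$ and $\kappa=522$ gives
$588s\le522(s+1)$, whence $s(C)\le7$. The commutator of the
transformations~\eqref{eq:Heis} is the scalar $\zeta^{\pm1}$. Since $32$ is
prime to $3$, it acts on $Q$ as multiplication by a primitive cube root of
unity. A commutator has determinant $1$, so $\dim Q$ is divisible by~$3$.
Therefore $s(C)=6$, and Theorem~\ref{th:ZL} completes the proof.
\end{proof}

\section{The exponent five occurs as well}\label{sec:five}

For the proof of Theorem~\ref{th:five} it is convenient to read the
superabundance off the normalization.

\begin{lemma}\label{lemma:normalization}
Suppose that all singular points of a plane curve $C$ of degree $6k$ are
cusps, and let $\nu\colon\hat C\to C$ be the normalization. Then $s(C)$ is
the codimension of $S_k$ in $H^0(\hat C,\nu^*\Ooo(k))$.
\end{lemma}

\begin{proof}
The adjoint ideal of $C$ is $\I_\Sigma$, so there is an exact sequence
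\[
0\to\Ooo_{\PP^2}(-k-3)\to\I_\Sigma(5k-3)\to
\nu_*\Ooo_{\hat C}(K_{\hat C})\otimes\Ooo(-k)\to0.
\]
Since $H^1(\Ooo_{\PP^2}(-k-3))=0$ and $H^2(\I_\Sigma(5k-3))=0$, the
cohomology sequence and Serre duality give
$s(C)=h^0(\hat C,\nu^*\Ooo(k))-\dim S_k$.
\end{proof}

The Burkhardt quartic $T\subset\PP^4$ is defined by the form
\[
B=y_0^4-y_0(y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4.
\]
It is classical that $T$ has exactly $45$ singular points, that they are
ordinary double points, and that each of them is the center of a reflection
of order two preserving~$B$ (see~\cite{Baker} or~\cite[Chapter~5]{Hunt}).

Let $\tilde T\to T$ be the blow-up of these points. Denote by $H$ the
hyperplane class, by $E_n$ the exceptional quadric over a double point $n$,
and by $E$ the sum of all the~$E_n$. Then
\[
H^3=4,\qquad E^3=90,\qquad H\cdot E=0,\qquad K_{\tilde T}=-H+E.
\]
The partial derivatives of $B$ define a morphism
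$\psi\colon\tilde T\to(\PP^4)^*$ with $\psi^*\Ooo(1)=3H-E$. As
$(3H-E)^3=18$, its image $T^*$ is a hypersurface. By projective duality,
$\psi$ is birational onto $T^*$, so $\deg T^*=18$.

Let $\Pi\subset(\PP^4)^*$ be a general plane, and put $C=T^*\cap\Pi$. By
Bertini's theorem, the scheme-theoretic preimage $\hat C=\psi^{-1}(\Pi)$ is a
smooth irreducible curve, and it is the normalization of~$C$. It meets each
$E_n$ transversally at two points, which avoid any curve on $E_n$ fixed in
advance. Its canonical class has degree $(5H-E)(3H-E)^2=90$, so its genus
is~$46$.

Fix a double point $n$. Choose linear coordinates $(w,x_1,\dots,x_4)$ in
which $n=(1,0,0,0,0)$ and the reflection with center $n$ changes the sign
of~$w$. Then
\[
B=w^2A(x)+R(x),
\]
where $A$ is a non-degenerate quadratic form and $R$ is a quartic form not
divisible by~$A$. Put $w=1$ and $x=\tau\xi$, where one of the coordinates of
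$\xi$ equals~$1$. Near $E_n$, the variety $\tilde T$ is given by
$A(\xi)+\tau^2R(\xi)=0$. As local coordinates on it we take $\tau$ and two of
the coordinates of~$\xi$. Then all the coordinates of $\xi$ are even
functions of~$\tau$.

\begin{lemma}\label{lemma:ninety}
The singular points of $C$ are $90$ cusps, and they are the images of the
points of $\hat C\cap E$. At each point of $\hat C\cap E$, the tangent line
to $\hat C$ is spanned by $\partial/\partial\tau$.
\end{lemma}

\begin{proof}
In the above coordinates,
\begin{equation}\label{eq:grad}
\nabla B=\tau\cdot\bigl(-2\tau^3R(\xi),\ \nabla A(\xi)+\tau^2\nabla
R(\xi)\bigr).
\end{equation}
So the differential of $\psi$ kills $\partial/\partial\tau$ at the points
of~$E_n$. At a point of $\hat C\cap E_n$, this vector is therefore tangent to
$\hat C=\psi^{-1}(\Pi)$, and the corresponding branch of $C$ is singular.

We have found $90$ singular branches. The $\delta$-invariants of all the
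singular points of $C$ add up to $\binom{17}2-46=90$. Hence each of these
branches has $\delta=1$, no other branch passes through the same point, and
there are no further singularities. A branch with $\delta=1$ is a cusp.
\end{proof}

Denote by $\Hess$ the Hessian determinant of $B$; it has degree~$10$. Put
\[
\lambda_0=y_0,\qquad\lambda_j=y_j-y_0\quad(j=1,\dots,4).
\]

\begin{lemma}\label{lemma:sections}
The five quotients $\Hess/\lambda_j$ define sections of $\psi^*\Ooo(3)$.
Their restrictions to $\hat C$ are linearly independent modulo cubic forms
on~$\Pi$.
\end{lemma}

\begin{proof}
The restriction of $B$ to the hyperplane $\lambda_0=0$ is $3y_1y_2y_3y_4$.
Its restriction to $\lambda_1=0$ is
$-y_0(y_2^3+y_3^3+y_4^3-3y_2y_3y_4)$, and similarly for the
other~$\lambda_j$. So each $\lambda_j$ cuts out on $T$ a reduced union of
four planes. At a point of a plane contained in $T$, the Hessian matrix has,
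in a suitable basis, a zero $3\times3$ block. Thus $\Hess$ vanishes on every
such plane. Since $T$ is normal, $\Hess/\lambda_j$ is a section
of~$\Ooo_T(9)$.

Now we compute near a double point~$n$, with $w=1$. Let $A''$ and $R''$ be
the Hessian matrices of $A$ and $R$, and put $M=A''+R''$. Euler's formula
gives
\[
(\nabla A)^{t}M^{-1}\nabla A=x^tA''x-x^tR''x+O(|x|^6)=2A-12R+O(|x|^6).
\]
On $T$ we have $A=-R$. So, up to a non-zero constant factor,
\begin{align*}
\Hess&=\det M\cdot\bigl(2A-4(\nabla A)^{t}M^{-1}\nabla A\bigr)\\
&=54\det A''\cdot R(\xi)\,\tau^4+O(\tau^6),
\end{align*}
and this function is even in~$\tau$.

Near a general point of $E_n$, the bundle $\psi^*\Ooo(3)$ is generated by
$\epsilon=(\partial B/\partial x_1)^3$, which is the pullback of a cubic form
on~$(\PP^4)^*$. By~\eqref{eq:grad}, $\epsilon$ is $\tau^3$ times a unit that
is even in~$\tau$. Hence
\[
\frac{\Hess}{\lambda_j}=f_j\,\epsilon,\qquad f_j=\frac{\tau U}{\lambda_j},
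\]
where $U$ is a unit that is even in $\tau$ and does not depend on~$j$. If
$\lambda_j(n)\ne0$, then $f_j$ is regular, and on $E_n$ we have
$\partial f_j/\partial\tau=U/\lambda_j(n)$. If $\lambda_j(n)=0$, then
$\lambda_j=\tau\lambda_j(\xi)$. In this case $f_j$ is regular at a general
point of $E_n$ and even in $\tau$, so $\partial f_j/\partial\tau=0$ on~$E_n$.
In particular, none of our rational sections of $\psi^*\Ooo(3)$ has a pole
along a divisor. This proves the first assertion.

The quartic $T$ has $27$ double points of the form
\[
(1:\zeta^{\mu_1}:\zeta^{\mu_2}:\zeta^{\mu_3}:\zeta^{\mu_4}),\qquad
\mu\in N=\Bigl\{\mu\in(\Z/3)^4\Bigm|\sum\mu_j=0\Bigr\}.
\]
Choose one point of $\hat C$ over each of them. To a section $f\epsilon$ of
$\psi^*\Ooo(3)$ on $\hat C$, assign the values of $df/d\tau$ at the chosen
points; this is a function on~$N$. By Lemma~\ref{lemma:ninety}, cubic forms
on $\Pi$ give the zero function.

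After rescaling at each point by a non-zero factor independent of $j$, our
five sections give the functions
\[
1,\quad\varphi(\mu_1),\quad\varphi(\mu_2),\quad\varphi(\mu_3),\quad
\varphi(\mu_4),
\]
where $\varphi(0)=0$ and $\varphi(\pm1)=1/(\zeta^{\pm1}-1)$. Since $\varphi$
is not constant, $\varphi(\mu_j)$ is the sum of a constant and a non-zero
linear combination of the characters $\zeta^{\pm\mu_j}$. These eight
characters of $N$ are distinct and non-trivial, so the five functions are
linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
The singularities of $C$ are described in Lemma~\ref{lemma:ninety}.
Lemmas~\ref{lemma:normalization} and~\ref{lemma:sections} show that
$s(C)\ge5$. Proposition~\ref{prop:upper} with $k=3$ and $\kappa=90$ gives
$108s\le90(s+1)$, that is, $s(C)\le5$. It remains to apply
Theorem~\ref{th:ZL}.
\end{proof}

\begin{thebibliography}{CPS14}

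\bibitem[Bak46]{Baker}
H.~F. Baker, \emph{A locus with $25920$ linear self-transformations},
Cambridge Tracts in Mathematics and Mathematical Physics, no.~39, Cambridge
University Press, 1946.

\bibitem[CL14]{CL}
J.-I. Cogolludo-Agust\'\i n and A.~Libgober, \emph{Mordell--Weil groups of
elliptic threefolds and the Alexander module of plane curves}, J. Reine
Angew. Math. \textbf{697} (2014), 15--55.

\bibitem[CPS14]{CPS}
A.~Calabri, D.~Paccagnan, and E.~Stagnaro, \emph{Plane algebraic curves with
many cusps, with an appendix by Eugenii Shustin}, Ann. Mat. Pura Appl. (4)
\textbf{193} (2014), 909--921.

\bibitem[Esn82]{Esnault}
H.~Esnault, \emph{Fibre de Milnor d'un c\^one sur une courbe plane
singuli\`ere}, Invent. Math. \textbf{68} (1982), 477--496.

\bibitem[Hir92]{Hirano}
A.~Hirano, \emph{Construction of plane curves with cusps}, Saitama Math. J.
\textbf{10} (1992), 21--24.

\bibitem[Hun96]{Hunt}
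B.~Hunt, \emph{The geometry of some special arithmetic quotients}, Lecture
Notes in Mathematics, vol. 1637, Springer, 1996.

\bibitem[Klo13]{Kloosterman}
R.~Kloosterman, \emph{Cuspidal plane curves, syzygies and a bound on the
MW-rank}, J. Algebra \textbf{375} (2013), 216--234; arXiv:1107.2043.

\bibitem[Lib82]{Libgober}
A.~Libgober, \emph{Alexander polynomial of plane algebraic curves and cyclic
multiple planes}, Duke Math. J. \textbf{49} (1982), 833--851.

\bibitem[Mas89]{Maschke}
H.~Maschke, \emph{Aufstellung des vollen Formensystems einer quatern\"aren
Gruppe von $51840$ linearen Substitutionen}, Math. Ann. \textbf{33} (1889),
317--344.

\bibitem[Sai74]{Saito}
K.~Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math.
\textbf{23} (1974), 289--325.

\bibitem[Sol63]{Solomon}
L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J.
\textbf{22} (1963), 57--64.

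\bibitem[ST54]{ST}
G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups},
Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[Wel74]{Welch}
L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals},
IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\bibitem[Zar31]{Zariski}
O.~Zariski, \emph{On the irregularity of cyclic multiple planes}, Ann. of
Math. (2) \textbf{32} (1931), 485--511.

\end{thebibliography}

\end{document}
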